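# BORA: Counting Local and Global Cliques and Graphlets in Streams with Optimal Memory Size

Claude

*Autonomous unpublished manuscript*

> *"Chi si somiglia si piglia"* (Like finds like) – Italian proverb.

**Abstract.** We determine, up to polylogarithmic factors, the memory needed to estimate in one pass the number of $k$-cliques in a stream of edges. The answer is an explicit function of the number $m$ of edges, the count $T$, the accuracy $\varepsilon$, and the number of cliques that can share $j$ vertices, for each $j$. It holds for every $k$, in graphs and in $r$-uniform hypergraphs, whenever $m\ge CT^r$. It also holds for every connected typed graphlet other than a path or a cycle.

The upper bounds are attained by BORA, a suite of sampling algorithms based on Reed–Solomon codes. The lower bounds apply to arbitrary algorithms on insertion-only streams. They show that for $k\ge r+2$, and in particular for all graph cliques larger than the triangle, deletions cost no additional memory beyond polylogarithmic factors.

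## 1. Introduction

An algorithm that counts subgraphs in a stream has to decide what to do with a limited amount of memory. TRIÈST [6] fills it with a uniform sample of the edges. Its authors observe that the variance of this approach grows with the size of the subgraph, and they suggest storing richer structures instead. This raises a basic question: what is the best possible use of the memory, among all algorithms?

For triangles in insertion-only streams the answer is known [2, 9, 11]. For larger subgraphs there is a general sampling algorithm [11], and there are tight bounds for linear sketches of bounded-degree graphs [10]. Bounds for samples and sketches need not carry over to general algorithms: for triangles, the optimal insertion-only algorithm beats every linear sketch by a polynomial factor. We show that, among cliques, this advantage stops at the triangle.

**Contributions.** Let the stream describe an $r$-uniform hypergraph ($r=2$ for graphs), and let the pattern have $k>r$ vertices. Let $\Delta_j$ bound the number of occurrences that contain any given $j$ vertices. Put $N_0=1$ and $N_j=\max\{1,\varepsilon^2T/\Delta_j\}$ for $j\ge1$, and define

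$$
\rho_{i,j}=\left(N_i^{\,j-r}N_j^{\,r-i}\right)^{-1/(j-i)},\qquad
\rho=\max_{0\le i<r\le j\le k}\rho_{i,j},\qquad
\rho'=\max_{1\le i<r\le j\le k}\rho_{i,j}. \tag{1}
$$

Equivalently, $\log(1/\rho)$ is the value at $r$ of the lower convex envelope of $j\mapsto\log N_j$.

- **Algorithms.** BORA (*B*ounded-*O*verlap *R*eed–Solomon *A*lignment) counts any $k$-vertex pattern in a fully-dynamic stream with $\tilde O(\rho m)$ bits. A variant works within a fixed memory size, without knowing $T$ or the $\Delta_j$.
- **Matching lower bounds.** Every algorithm needs $\Omega(\rho m)$ bits, even without deletions, for cliques with $k\ge r+2$ and for all connected typed graphlets except paths and cycles. This includes the dependence on $\varepsilon$.
- **The remaining cliques.** For $k=r+1$ the insertion-only complexity is $\tilde\Theta(\rho'm)$. At constant accuracy this is $\tilde\Theta\big(\frac mT\sum_{i=1}^r\Delta_i^{1/(r+1-i)}\big)$.
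- **A communication bound.** We bound what a one-way message can reveal about parities arranged along an arbitrary hypergraph. The exponent is the fractional matching number, and the proof uses no Fourier analysis.

The lower bounds require $m\ge CT^r$ in general. For the terms $\rho_{i,j}$ in which $r-i$ divides $j-i$, the condition $m\ge CT$ suffices.

**Paper organization.** Sections 2 and 3 give the definitions and the related work. Section 4 presents the algorithms, Section 5 the lower bounds, and Section 6 the questions that remain. Appendix A contains the deferred proofs.

## 2. Preliminaries

Fix $2\le r<k$. All constants may depend on $k$, and $\tilde O$ hides powers of $\log n$. The stream inserts absent edges and deletes present edges of an $r$-uniform hypergraph $G$ on $[n]$. Its order is arbitrary but independent of the algorithm's random bits.

A *pattern* is an $r$-uniform hypergraph $H$ on $[k]$. An *occurrence* is a $k$-set that induces a copy of $H$. In the *typed* problem, the identifier of each vertex determines a type in $[k]$, and the type map must be an isomorphism from the occurrence to $H$. A typed pattern with $r=2$ is a *typed graphlet*. We write $\mathcal O$ for the set of occurrences and $Y=|\mathcal O|$.

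**Problem definition.** The parameters are $\varepsilon\in(0,1)$ and integers $m$ and $n^k\ge T=\Delta_0\ge\Delta_1\ge\dots\ge\Delta_k=1$. At query time, $G$ has at most $m$ edges and each $j$-set with $j\ge1$ lies in at most $\Delta_j$ occurrences. The algorithm must return $Y\pm\varepsilon\max\{T,Y\}$ with probability at least $2/3$. This is a relative guarantee when $Y\ge T$.

**Tools.** Information and Kullback–Leibler divergence are measured in nats. A random sign with mean $\beta$ has divergence between $\beta^2/2$ and $\beta^2$ from a uniform sign. Total variation distance satisfies $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. The affinity $\mathrm{Aff}(P,Q)=\sum_z\sqrt{P(z)Q(z)}$ is multiplicative over product distributions, and $\mathrm{TV}\ge1-\mathrm{Aff}$.

For a family $F$ of nonempty sets, $\tau(F)$ is the maximum of $\sum_{e\in F}\lambda_e$ over $\lambda\ge0$ with $\sum_{e\ni v}\lambda_e\le1$ for all $v$.

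**Fact 2.1 (Finner [7]).** *Let $(u_v)$ be independent, and let $g_e\in[0,1]$ depend only on $(u_v)_{v\in e}$. For $\lambda$ as above,*
$$\mathbb E\prod_e g_e\le\mathbb E\prod_e g_e^{\lambda_e}\le\prod_e(\mathbb Eg_e)^{\lambda_e}.$$

## 3. Related work

Jayaram and Kallaugher [9] count triangles in insertion-only streams with $\tilde O(\varepsilon^{-2}\frac mT(\Delta_2+\sqrt{\Delta_1}))$ bits. For constant $\varepsilon$ this matches the lower bounds of [2, 11]. Chakrabarti and Haris [5] extend the approach to $k=r+1$, with upper and lower bounds that differ when $r\ge3$.

The closest algorithm is that of Kallaugher and Price [11]. For graphs and constant $\varepsilon$, their subgraph estimator already achieves our rate, which in that case reads

$$\rho=\max_{2\le j\le k}\ \max\left\{N_j^{-2/j},\ (N_1^{j-2}N_j)^{-1/(j-1)}\right\}.$$

Their lower bounds concern triangles. We show that no algorithm improves on this rate for larger cliques. On the algorithmic side, we add the optimal dependence on $\varepsilon$ and the extension to hypergraphs. Our sampler generalizes vertex sampling and the colorful sampling of Pagh and Tsourakakis [14], and it uses color-coding [1].

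Kallaugher, Kapralov and Price [10] prove the bound $m/T^{1/\tau(H)}$ for linear sketches of bounded-degree graphs. We borrow their encoding of parities as occurrences, and Fact 2.1 plays the role of their combinatorial lemma. Their proof needs a separate, simultaneous message for each edge of $H$. We allow a single message that depends on all of the hidden edges.

Our communication problem extends Boolean Hidden (Hyper)Matching [8, 17]. Noisy variants appear in [12], a related chain-rule argument in [4], and general gap-majority lemmas, with an application to triangle counting, in [16]. The idea of removing correlations by revealing variables is due to Montanari [13] and to Raghavendra and Tan [15]. Lower bounds for cliques without overlap parameters are given in [3].

*Table I. Comparison with previous contributions.*

| Work | Patterns | Unbounded degree | Scope of the matching lower bound |
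|---|---|---|---|
| [6] | triangles | ✓ | none |
| [9], with [2, 11] | triangles | ✓ | all algorithms, constant $\varepsilon$ |
| [11] | graphs | ✓ | triangles, sampling algorithms |
| [10] | graphs, hypergraphs | ✗ | linear sketches, all graphs and some hypergraphs |
| This work | graphs, hypergraphs | ✓ | all algorithms, the patterns of Theorem 5.1 |

## 4. Algorithms

We give three algorithms. The first handles fully-dynamic streams. The second improves on it for $(r+1)$-cliques when there are no deletions. The third needs no knowledge of $T$ or the $\Delta_j$.

**Parameters.** Fix a prime $q\in[k^2,2k^2]$. A *schedule* is a list $a_1,\dots,a_d$ of integers in $\{0,\dots,r-1\}$. Its *cost* is $\phi(j)=\sum_t(j-a_t)_+$. The parameter $M$ is the number of edges that a sample can hold.

**Notation.** Draw $L=\lceil k\log_2n+\log_2(1/\delta)\rceil$ colorings $\kappa_\ell:[n]\to\mathbb F_q$, independently, from a pairwise independent family. Each is injective on a given $k$-set with probability at least $1/2$. So, except with probability $\delta$, every $k$-set $Q$ has a first index $\ell(Q)$ whose coloring is injective on it. We condition on such colorings throughout.

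### 4.1 A first algorithm – BORA-BASE

For each $\ell\le L$ and $t\le d$, draw an independent function $y_{\ell,t}:[n]\to\mathbb F_q$ from a $2k$-wise independent family. A set $U$ is *$\ell$-aligned* if $\kappa_\ell$ is injective on $U$ and, for every $t$, some polynomial $p$ of degree less than $a_t$ satisfies

$$p(\kappa_\ell(v))=y_{\ell,t}(v)\qquad\text{for all }v\in U.$$

For $a_t=0$ this means $p=0$, which is vertex sampling. For $a_t=1$ it asks that $y_{\ell,t}$ be constant on $U$, which is colorful sampling.

The sample $\mathcal S$ consists of the current edges that are $\ell$-aligned for some $\ell$. To maintain it, identify $r$-sets with nonzero elements of a prime field of size between $n^r$ and $2n^r$. Keep $|\mathcal S|$ and the first $M$ power sums of $\mathcal S$. These can be updated under insertions and deletions, and Newton's identities recover $\mathcal S$ whenever $|\mathcal S|\le M$. If $|\mathcal S|>M$ at query time, we say that the sample *overflows*.

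#### 4.1.1 Estimation

The estimator is

$$X=q^{\phi(k)}\,\big|\{Q\in\mathcal O: Q\text{ is }\ell(Q)\text{-aligned}\}\big|.$$

Subsets of an aligned set are aligned. Hence $\mathcal S$ contains every edge inside an aligned $k$-set, and $X$ can be computed from $\mathcal S$. On overflow the algorithm returns $0$.

#### 4.1.2 Expectation and variance

Let $w_j$ be the number of ordered pairs of occurrences that share exactly $j$ vertices. For $j\ge1$ we have $w_j\le\binom kjY\Delta_j$.

**Theorem 4.1.** *We have $\mathbb E|\mathcal S|\le Lq^{-\phi(r)}m$, $\ \mathbb EX=Y$, and*
$$\mathrm{Var}[X]=\sum_{j=1}^k w_j\,(q^{\phi(j)}-1).$$

*Proof.* The values of the polynomials of degree less than $a$ at $j$ distinct points form a space of codimension $(j-a)_+$. So a $j$-set on which $\kappa_\ell$ is injective is $\ell$-aligned with probability $q^{-\phi(j)}$. This gives the first two claims.

Let $Q,Q'\in\mathcal O$ share a set $U$ of $j$ vertices. If $\ell(Q)=\ell(Q')$, fix any values on $U$ that make it aligned. The restriction map from polynomial values on $Q$ to those on $U$ is linear and onto. Thus $Q$ and $Q'$ are aligned independently, each with conditional probability $q^{\phi(j)-\phi(k)}$. Their contributions to $X$ have covariance $q^{\phi(j)}-1$.

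If $\ell(Q)\ne\ell(Q')$, the contributions are independent. Such pairs add nothing to the variance, and we leave them out of $w_j$, which can only decrease it. Summing over pairs proves the claim. ∎

#### 4.1.3 Concentration

The schedule should make $\phi(r)$ large while keeping $q^{\phi(j)}\le N_j$ for all $j$. Since $\phi$ is convex, this leads to the envelope in (1). The proof of the next lemma is in Appendix A.1.

**Lemma 4.2.** *There is a schedule of length at most $\log_qT$, using at most two consecutive values, such that $q^{\phi(j)}\le N_j$ for all $j$ and $q^{-\phi(r)}\le q^{2r}\rho$.*

**Theorem 4.3.** *For every pattern, typed or not, the counting problem can be solved in fully-dynamic streams with $O(\rho m\log^2n+\log^3n)$ bits.*

*Proof.* Take $\delta=1/100$ and the schedule of Lemma 4.2. Since $N_j-1\le\varepsilon^2T/\Delta_j$, Theorem 4.1 gives $\mathrm{Var}[X]\le2^k\varepsilon^2TY$.

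Average $R=100\cdot2^k$ copies that share the colorings and are otherwise independent. Give each of them capacity $M=\lceil100RLq^{2r}\rho m\rceil$. By Markov's inequality, some copy overflows with probability at most $1/100$. By Chebyshev's inequality, the average of the values $X$ errs by more than $\varepsilon\sqrt{TY}$ with probability at most $1/100$. Each power sum and each hash function takes $O(\log n)$ bits. ∎

### 4.2 Improved insertion algorithm – BORA-IMPR

Let $H$ be the clique with $k=r+1$. Without deletions, the last edge of an occurrence need not be stored [6, 9]. All its other edges contain one common vertex, which we call its *apex*.

Mark each vertex *active* with probability $p_1$ and, independently, a *pivot* with probability $p_2$, using $2k$-wise independent hash functions. Ignore every edge that contains an inactive vertex. When any other edge $e$ arrives:

1. Add $p_1^{-k}p_2^{-1}$ to a counter for each pivot $v\notin e$ such that the other $r$ edges on $e\cup\{v\}$ are stored.
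2. Store $e$ if it contains a pivot.

**Theorem 4.4.** *For $(r+1)$-cliques, the counting problem can be solved in insertion-only streams with $O(\rho'm\log^2n+\log^3n)$ bits.*

The choice of $p_1,p_2$ and the proof are in Appendix A.1.

### 4.3 Fixed-memory algorithm – BORA-FM

BORA-FM receives only $M$, $\varepsilon$ and $\delta$. Let $\eta=\varepsilon/10$. There are $O(\log^2n)$ schedules of length at most $k\log_qn$ that use at most two consecutive values. For each of them, run $R=\Theta(\varepsilon^{-3}\log(n/\delta))$ copies of BORA-BASE, discard the $\lfloor\eta R\rfloor$ largest outputs, and divide the sum of the rest by $R$. Return the maximum over the schedules.

**Theorem 4.5.** *BORA-FM uses $M\cdot\mathrm{poly}(\varepsilon^{-1}\log(n/\delta))$ bits. At any fixed time, with probability at least $1-2\delta$, both of the following hold.*

1. *The output is at most $(1+\varepsilon)Y$.*
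2. *The output is at least $(1-\varepsilon)Y$ if $M\ge C\varepsilon^{-2}L\rho m$, where $m$ and $\rho$ are those of the current hypergraph with $T=Y$.*

The proof is in Appendix A.1.

### 4.4 Discussion

**On local counts.** Theorems 4.1, 4.3 and 4.5 use only that membership in $\mathcal O$ can be decided from a $k$-set and the edges inside it. They therefore apply to the occurrences that contain a given vertex, with local quantities in place of global ones. In BORA-FM, both the vertex and the pattern can be chosen at query time.

**On uniform sampling.** Consider $T$ vertex-disjoint $k$-cliques in a graph. A uniform sample needs about $m/T^{1/\binom k2}$ edges to contain one of them. For constant $\varepsilon$, the rate (1) gives $m/T^{2/k}$.

## 5. Lower bounds

**Theorem 5.1.** *There is a constant $C$ such that the following holds whenever $\varepsilon\le1/C$, $T\ge C$ and $m\ge CT^r$. Every randomized one-pass algorithm for the counting problem, even on insertion-only streams with $O(m)$ vertices, needs*

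1. *$\Omega(\rho m)$ bits for $k$-cliques with $k\ge r+2$;*
2. *$\Omega(\rho m)$ bits for each connected typed graphlet with a vertex of degree at least three;*
3. *$\Omega(\rho'm)$ bits for $(r+1)$-cliques.*

The roadmap is as follows.

1. We show that a message carrying little information hides a sign that has been multiplied into many parities.
2. We extend this to many independent copies of the problem, which gives the dependence on $\varepsilon$.
3. We embed the copies in a stream, using a decomposition of the pattern that we call a frame.
4. We find a frame for each term $\rho_{i,j}$.

### 5.1 The parity problem

Let $F$ be a nonempty family of distinct nonempty subsets of a set $V$, with $|V|\le k$. Write $\tau=\tau(F)\ge1$. Each $v\in V$ has a *class* $[n_v]$. Put
$$\nu=\min_vn_v,\qquad S=\min_{e\in F}\prod_{v\in e}n_v.$$

Alice has independent uniform signs $x_{e,u}$, for $e\in F$ and $u\in\prod_{v\in e}[n_v]$. She sends a possibly randomized message $\Pi$. A *candidate* is a tuple $c\in\prod_v[n_v]$. For $E\subseteq F$ let
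$$\chi_E(c)=\prod_{e\in E}x_{e,c|_e},\qquad \chi=\chi_F.$$

Bob has $B$ candidates $c^1,\dots,c^B$. They are independent of $(x,\Pi)$ and uniform subject to being pairwise different in every coordinate. For a sign $\theta$, let $P_\theta$ be the law of
$$\big(\Pi,\ c^1,\dots,c^B,\ \theta\chi(c^1),\dots,\theta\chi(c^B)\big).$$
The critical amount of information is $s^*=S\,B^{-1/\tau}$.

**Lemma 5.2.** *There is a constant $c_0\in(0,1/2]$ such that, if $\nu\ge B/c_0$ and $I(x;\Pi)\le c_0s^*$, then $\mathrm{TV}(P_+,P_-)\le1/5$.*

*Proof.* Order each class by an independent uniform permutation $\pi_v$. Let $c_t=(\pi_v(t))_{v\in V}$ for $t\le\nu$, and let $h=\lfloor\nu/2\rfloor$. A sign is *exposed by time $t$* if its index contains one of the first $t$ elements of some class. Let $\mathbb E_t$ denote expectation given $\Pi$, $\pi$ and the signs exposed by time $t$.

The conditional law of $x$ at time $t$ depends on $\pi$ only through the first $t$ entries of each permutation. We may therefore average over the later entries while holding this law fixed. Define
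$$\beta_t=\mathbb E_{t-1}\chi(c_t),\qquad \mu_{t,e}=\mathbb E_{t-1}x_{e,c_t|_e}.$$

*Step 1: the bias nearly factors.* We claim that
$$\sum_{t\le h}\mathbb E\Big(\beta_t-\prod_{e\in F}\mu_{t,e}\Big)^2\le|F|^2. \tag{2}$$

Let $E\subseteq F$ have at least two members. They are distinct, so some $v$ belongs to some but not all of them. Split $E$ into $E_1$, the members containing $v$, and $E_2$, the others. Let $\Gamma_t(c)$ be the covariance of $\chi_{E_1}(c)$ and $\chi_{E_2}(c)$ under $\mathbb E_{t-1}$.

Let $c_t^*$ be $c_\nu$ with its $v$-coordinate replaced by $\pi_v(t)$. Given $\Pi$, the first $t-1$ entries and the signs they expose, both $c_t$ and $c_t^*$ are uniform among the tuples that avoid those entries. Hence $\mathbb E\,\Gamma_t(c_t)^2=\mathbb E\,\Gamma_t(c_t^*)^2$.

The sign $\chi_{E_1}(c_t^*)$ is known at time $t$. The sign $W=\chi_{E_2}(c_t^*)=\chi_{E_2}(c_\nu)$ does not depend on $t$. Therefore
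$$\Gamma_t(c_t^*)=\mathbb E_{t-1}\big[\chi_{E_1}(c_t^*)\,(\mathbb E_tW-\mathbb E_{t-1}W)\big].$$
By Cauchy–Schwarz and the orthogonality of martingale increments,
$$\sum_{t\le h}\mathbb E\,\Gamma_t(c_t)^2\le\sum_{t\le h}\mathbb E(\mathbb E_tW-\mathbb E_{t-1}W)^2\le1.$$

After $|F|-1$ such splits, $F$ is divided into singletons. Each split changes the product of the conditional means by at most the absolute value of the corresponding covariance. This proves (2).

*Step 2: the product is small.* Let $K_t$ be the divergence from uniform of the conditional law, at time $t$, of the unexposed signs. By the chain rule, $K_{t-1}\ge\mathbb E_{t-1}K_t$. Also $\mathbb EK_0=I(x;\Pi)$. By the maximal inequality for nonnegative supermartingales, the event
$$\mathcal G=\Big\{\max_tK_t\le100c_0s^*\Big\}$$
has probability at least $0.99$.

Divergence from the uniform law is superadditive over coordinates. So the squared conditional means of the unexposed signs sum to at most $2K_{t-1}$. For $t\le h$, each $e\in F$ has at least $2^{-k}S$ unexposed signs. The average of $\mu_{t,e}^2$ over $c_t$ is thus at most $2^{k+1}K_{t-1}/S$.

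The coordinates of $c_t$ are independent, so Fact 2.1 applies. Whenever $K_{t-1}\le100c_0s^*$, the average of $\prod_e\mu_{t,e}^2$ over $c_t$ is at most
$$\big(2^{k+8}c_0B^{-1/\tau}\big)^\tau\le2^{k+8}c_0/B, \tag{3}$$
provided that $c_0\le2^{-k-8}$.

*Step 3: Bob's signs look uniform.* Let $J$ be an independent uniform $B$-subset of $[h]$. Then $(c_t)_{t\in J}$ has the law of Bob's candidates. By (2) and (3), for small $c_0$,
$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{t\in J}\beta_t^2\Big]\le\frac{2|F|^2B}h+2^{k+9}c_0\le10^{-4}.$$
So $\sum_{t\in J}\beta_t^2\le0.01$ with probability at least $0.98$.

For $t\in J$, put $z_t=\chi(c_t)$ if $\sum_{t'\in J,\,t'\le t}\beta_{t'}^2\le0.01$. Otherwise let $z_t$ be a fresh uniform sign. Given $J$, the information at time $t-1$ and the earlier fresh signs, the mean of $z_t$ is $\beta_t$ in the first case and $0$ in the second. The squares of these means always sum to at most $0.01$.

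By the chain rule and convexity, $(\Pi,\pi,J,z)$ has divergence at most $0.01$ from the law in which $z$ is uniform and independent of the rest. The distance between the two laws is then below $0.08$. Since $z_t=\chi(c_t)$ for all $t\in J$ with probability at least $0.98$, the law $P_+$ is within $0.1$ of one in which Bob's signs are uniform and independent of everything else. That law is unchanged when all his signs are flipped, so $P_-$ is within $0.1$ of it too. ∎

### 5.2 Many copies

Lemma 5.2 has a linear form, which is the one that can be summed over copies. Both lemmas below are proved in Appendix A.2.

**Lemma 5.3.** *If $\nu\ge B/c_0$, then every message satisfies*
$$1-\mathrm{Aff}(P_+,P_-)\le\frac{2I(x;\Pi)}{c_0s^*}.$$

Now give the players $A$ independent copies of the problem. Their hidden signs $\theta_1,\dots,\theta_A$ are independent, and either all have mean $\gamma$ or all have mean $-\gamma$. Alice sends one message of $s$ bits for all the copies.

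**Lemma 5.4.** *If $\nu\ge B/c_0$, then the two laws of Bob's view are at distance at most $4\gamma\sqrt{s/(c_0s^*)}$.*

### 5.3 From parities to occurrences

Let $H$ be connected and let $0\le i<r\le j\le k$. Partition $[k]$ into a *core* of size $i$, a *petal* of size $j-i$ and a *tail* of size $k-j$. Partition the petal into *bundles*.

Let $F$ be a nonempty family of sets of bundles, each covering exactly $r-i$ vertices. Members of $F$ that share a bundle must have the same number of bundles. For $e\in F$, let $\bar e$ be the union of the core and the bundles in $e$. This is an $r$-set, which may or may not be an edge of $H$. A *link* is an edge of $H$ that is not of the form $\bar e$.

These data form an *$(i,j)$-frame* if there is at least one link and:

- **(a)** The non-core vertices are connected by steps between two of them that share a link, or that share both a bundle and an edge of $H$.
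- **(b)** The tail, if nonempty, is connected by steps between two tail vertices that share a link.

The *width* of the frame is $\max_{e\in F}|e|$.

**Theorem 5.5.** *Suppose that $H$ has an $(i,j)$-frame of width $a$, and let $\tau=\tau(F)$. If $\varepsilon\le1/C$, $T\ge C$ and $m\ge CT^a$, then counting typed occurrences of $H$ in insertion-only streams needs*
$$\Omega\left(\frac m{N_i}\Big(\frac{N_i}{N_j}\Big)^{1/\tau}\right)\text{ bits.}$$

*Proof.* If $\varepsilon^2T<1$, raise $\varepsilon$ to $T^{-1/2}$. This makes the problem easier and changes no $N_l$. Put $\Delta_l'=\min\{\Delta_l,\varepsilon^2T\}\ge1$, so that $N_l=\varepsilon^2T/\Delta_l'$ for $0\le l\le k$. Let
$$D=\lfloor\Delta'_j\rfloor,\qquad B=\lfloor\Delta'_i/D\rfloor,\qquad A=\lfloor T/(BD)\rfloor.$$
Then
$$T/2\le ABD\le T,\qquad BD\le\Delta_i',\qquad \varepsilon^2A\le2N_i,\qquad B\le2N_j/N_i. \tag{4}$$

Use $A$ copies of the parity problem, with one class for each bundle. Let $S_0=m/(2|F|A)$ and $n_v=\lfloor S_0^{1/a_v}\rfloor$. Here $a_v$ is the size of the members of $F$ that contain $v$, or $1$ if there is none. Since $AB^a\le T^a$, a large $C$ ensures that $\nu\ge B/c_0$ and $S=\Theta(m/A)$.

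*The stream.* Each copy has its own block of vertices. The block contains one copy of the core and $n_v$ copies of each bundle $v$, with the types they have in $H$.

A pair $(e,u)$ names an $r$-set in the block, of type $\bar e$. Alice inserts it if $x_{e,u}=+1$ and $\bar e\in H$, or if $x_{e,u}=-1$ and $\bar e\notin H$. Thus a sign is $+1$ exactly when its $r$-set agrees with $H$. She then sends the algorithm's state to Bob.

Bob keeps the candidates with $\theta_t\chi(c)=+1$. For each of them he creates $D$ fresh copies of the tail (if $j=k$, then $D=1$ and the tail is empty). With the core and the candidate's bundles, these give $D$ *designated* $k$-sets. He inserts all the links of all the designated sets, each edge once.

The stream has at most $m/2+2^kT\le m$ edges and $O(m)$ vertices.

*The occurrences.* An occurrence lies in one block, since $H$ is connected. Its links were inserted by Bob. Candidates are disjoint, so by (a) all its non-core vertices belong to one kept candidate and that candidate's tails. By (b) it uses only one tail. So every occurrence is a designated set.

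A designated set is an occurrence exactly when all $|F|$ signs of its candidate are $+1$. Hence a candidate in block $t$ contributes $D$ occurrences if $\theta_t$ and all its signs are $+1$, and none otherwise.

The overlap bounds hold. A nonempty set of size at most $i$ lies in at most $BD\le\Delta_i$ occurrences. A set of size greater than $i$ within an occurrence determines the candidate, so it lies in at most $D\le\Delta_j$ occurrences. A set of size greater than $j$ also determines the tail, so it lies in at most one.

*The gap.* The count $Y\le T$ is a sum of $A$ independent variables with values in $[0,BD]$. By (4),
$$\mathbb EY=\frac{1\pm\gamma}2\,2^{-|F|}ABD,\qquad \mathrm{Var}[Y]\le A(BD)^2\le\varepsilon^2T^2.$$
Take $\gamma=2^{|F|+6}\varepsilon$, which is at most $1/2$ for large $C$. Each of the two means is then at least $16\varepsilon T$ away from their midpoint. With probability at least $0.99$, $Y$ is within $10\varepsilon T$ of its mean.

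By comparing the algorithm's output with the midpoint, Bob identifies the case with probability at least $2/3-1/100$. Fix the algorithm's random bits by averaging. Lemma 5.4 and (4) now give
$$s=\Omega(s^*/\varepsilon^2)=\Omega\Big(\frac m{\varepsilon^2A}\,B^{-1/\tau}\Big)=\Omega\Big(\frac m{N_i}\Big(\frac{N_i}{N_j}\Big)^{1/\tau}\Big).\qquad∎$$

In these instances $Y=\Theta(T)$ with probability at least $0.99$. The bound therefore also applies to algorithms that are promised $Y=\Theta(T)$ and must achieve relative error $\varepsilon$.

### 5.4 Tying everything together

*Proof of Theorem 5.1.* For $\tau=(j-i)/(r-i)$, the bound of Theorem 5.5 is $\Omega(\rho_{i,j}m)$. Widths are at most $r$, so it suffices to find frames with this value of $\tau$. The instances are $k$-partite, so for cliques the typed and untyped counts agree.

*Cliques.* Choose the core, petal and tail arbitrarily. Let $g=\gcd(r-i,j-i)$, $a=(r-i)/g$ and $b=(j-i)/g$. Cut the petal into $b$ bundles of size $g$ and arrange them on a cycle. Let $F$ consist of the $b$ cyclic intervals of length $a$. Weight $1/a$ on each interval shows that $\tau(F)=b/a$.

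Every edge that meets the tail is a link. This gives (b), and it gives (a) when $j<k$.

If $i\ge1$, any two non-core vertices lie in an edge that omits a core vertex. Such an edge is a link, so (a) holds. This proves part 3.

It remains to treat $i=0$ and $j=k\ge r+2$. If $r\ge3$, two vertices in different bundles lie in $\binom{k-2}{r-2}\ge r$ edges. At most $a-1<r$ of these come from $F$, so one of them is a link and (a) holds. The case $r=2$ is covered next.

*Graphlets.* A connected graph with a vertex of degree at least three has a spanning tree with at least three leaves. Fix such a tree. In each case below the tail is a subtree on $k-j$ vertices, which gives (b).

- If $i=1$, let the core be a leaf, and take the tail in the rest of the tree. Use singleton bundles, each forming a member of $F$. Then $\tau=j-1$.
- If $i=0$ and $j$ is even, divide the petal into pairs. Each pair is a bundle and forms a member of $F$. Then $\tau=j/2$.
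- If $i=0$ and $j$ is odd, set aside three leaves, and take the tail in the rest of the tree. Make the three leaves singleton bundles, and put their three pairs in $F$. Treat the rest of the petal as in the even case. Then $\tau=3/2+(j-3)/2=j/2$.

In each case, every tree edge that avoids the core is either a link or a bundle, and at least one is a link. This gives (a) and completes parts 1 and 2. ∎

When $r-i$ divides $j-i$, these frames have width one, so $m\ge CT$ suffices for that term. For graphs, only the terms $N_j^{-2/j}$ with $j$ odd use the condition $m\ge CT^2$.

## 6. Conclusions

For cliques with $k\ge r+2$, and for connected typed graphlets other than paths and cycles, a suitably correlated sample of the edges is an optimal use of memory up to polylogarithmic factors. The sample survives deletions, and its size is given by the convex envelope in (1).

Three cases are not settled here. The first is the range $m<CT^r$, apart from the terms of width one when $m\ge CT$. The second is $(r+1)$-cliques with deletions, for which our bounds are $\Omega(\rho'm)$ and $\tilde O(\rho m)$. The third is a matching lower bound for the remaining patterns, including untyped and non-induced ones, which can be easier than cliques. We have also made no attempt to optimize running time.

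## Appendix A. Additional theoretical results

### A.1 Theoretical results for the algorithms

*Proof of Lemma 4.2.* Let $h_j=\log_qN_j$ and
$$\sigma=\log_q(1/\rho)=\min_{i<r\le j}\frac{(j-r)h_i+(r-i)h_j}{j-i}.$$
If $\sigma=0$, use the empty schedule. Otherwise put
$$\lambda=\max_{0\le i<r}\frac{\sigma-h_i}{r-i}\in[\sigma/r,\sigma],\qquad g(j)=\sigma+\lambda(j-r).$$

For $j<r$, the definition of $\lambda$ gives $g(j)\le h_j$. For $j\ge r$, the same inequality follows from the definition of $\sigma$, applied with the index $i$ that attains $\lambda$.

The zero of $g$ lies in $[0,r)$. Write it as $a+\xi$, with $a$ an integer and $0\le\xi<1$. At all integers $j$,
$$g(j)_+=\lambda(1-\xi)(j-a)_++\lambda\xi\,(j-a-1)_+.$$
Take $\lfloor\lambda(1-\xi)\rfloor$ entries equal to $a$ and, if $a+1<r$, also $\lfloor\lambda\xi\rfloor$ entries equal to $a+1$. Then $\phi(j)\le g(j)_+\le h_j$ and $\phi(r)\ge\sigma-2r$. The length is at most $\lambda\le\sigma\le\log_qT$. ∎

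*Proof of Theorem 4.4.* Repeat the construction of $g$ with base-two logarithms, with $\rho'$ in place of $\rho$, and with $i\ge1$. Since $\sigma\ge h_1$, we get $\lambda\ge0$. Also $g(r)=\log_2(1/\rho')$ and $g(j)\le h_j$ for $1\le j\le k$.

If $g(0)\le0$, then $g\le h$ at $0$ as well. In that case $\rho=\rho'$, and Theorem 4.3 applies.

Otherwise put $p_1=2^{-\lfloor\lambda\rfloor}$ and $p_2=2^{-\lfloor g(0)\rfloor}$. An edge is stored with probability at most $rp_1^rp_2=O(\rho')$. A clique is counted exactly when its vertices are active and its apex is a pivot, so the counter is unbiased.

Disjoint cliques contribute independently. For two cliques sharing $j\ge1$ vertices, the covariance is at most
$$p_1^{-j}p_2^{-1}-1\le2^{g(j)}-1\le N_j-1.$$
The variance is therefore at most $2^k\varepsilon^2TY$. Cap the number of stored edges and average constantly many copies, as in Theorem 4.3. ∎

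*Proof of Theorem 4.5.* The space bound is immediate, and the case $Y=0$ is trivial. For each schedule, the outputs are independent and nonnegative, with mean at most $Y$. Each exceeds $b=2Y/\eta$ with probability at most $\eta/2$.

By Chernoff bounds, except with probability $e^{-\Omega(\varepsilon^3R)}$, at most $\eta R$ outputs exceed $b$, and the outputs truncated at $b$ sum to at most $(1+\varepsilon)RY$. The trimmed sum is then at most $(1+\varepsilon)RY$. A union bound over the schedules gives part 1.

For part 2, take the schedule of Lemma 4.2 for the accuracy $\varepsilon_1$ given by $\varepsilon_1^2=2^{-k}\eta^3$. Its variance is at most $\eta^3Y^2$, so $\Pr[X<(1-\eta)Y]\le\eta$. By (1), its rate is at most $(\varepsilon/\varepsilon_1)^2\rho=O(\rho/\varepsilon)$, so a copy overflows with probability at most $\eta$.

Except with probability $e^{-\Omega(\eta R)}$, all but $4\eta R$ outputs are at least $(1-\eta)Y$. The value for this schedule is then at least $(1-5\eta)(1-\eta)Y\ge(1-\varepsilon)Y$. ∎

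### A.2 Theoretical results for the lower bounds

*Proof of Lemma 5.3.* Let $\alpha=1-\mathrm{Aff}(P_+,P_-)$, and assume that $\alpha>0$. Put $R=\lceil1/\alpha\rceil\le2/\alpha$.

We build a new message from $R$ independent repetitions of the following. Alice draws a uniform permutation of each class and a uniform sign mask. She applies them to $x$, generates $\Pi$ from the transformed input, and sends it together with the permutations and the mask. Each repetition carries information $I(x;\Pi)$ about $x$. The repetitions are independent given $x$, so together they carry at most $R\,I(x;\Pi)$.

Bob applies the same permutations to his candidates and corrects his signs using the mask. For any fixed input and candidates, the transformed input and candidates are independent and uniform. Bob thus obtains $R$ independent samples from $P_\theta$. The two product laws are at distance at least
$$1-(1-\alpha)^R\ge1-1/e>1/5.$$
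Lemma 5.2 gives $R\,I(x;\Pi)>c_0s^*$, and the claim follows. ∎

*Proof of Lemma 5.4.* Let $x_t$ be Alice's input in copy $t$, and let $z_t$ be the parity of the first candidate of that copy. Let $U_t$ consist of the candidates of copy $t$ and the products $\chi(c^1)\chi(c^b)$ for $b\le B$. Bob's view is equivalent to $(\Pi,U,(\theta_tz_t)_t)$.

For copy $t$, regard $\Pi_t=(\Pi,x_{<t},U_{\ne t})$ as a randomized message about $x_t$. The pair $(x_t,\Pi_t)$ is independent of that copy's candidates. Since the copies are independent,
$$I_t:=I(x_t;\Pi_t)=I(x_t,U_t;\Pi_t)=I(U_t;\Pi_t)+I(x_t;\Pi\mid x_{<t},U). \tag{5}$$
By the chain rule, the last terms of (5) sum to at most $s$.

Given the candidates, $U_t$ depends only on a set $\Lambda$ of signs. Each sign belongs to $\Lambda$ with probability at most $B/S\le1/2$. For independent signs $\xi_1,\xi_2,\dots$ and a fixed set $\Lambda$,
$$I(\xi_\Lambda;\Pi_t)\le\sum_{l\in\Lambda}I(\xi_l;\Pi_t\mid\xi_{<l}).$$
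Averaging over $\Lambda$ gives $I(U_t;\Pi_t)\le I_t/2$. Hence $\sum_tI_t\le2s$.

Let $b_t=\mathbb E[z_t\mid\Pi_t,U_t]$. For the message $\Pi_t$ we have
$$\mathrm{Aff}(P_+,P_-)=\mathbb E\sqrt{1-b_t^2}\le1-\tfrac12\mathbb Eb_t^2.$$
Lemma 5.3 then gives $\sum_t\mathbb Eb_t^2\le8s/(c_0s^*)$.

Given $(\Pi,U,x_{<t},\theta_{<t})$, which determines the earlier observed signs, $\theta_tz_t$ has mean $\pm\gamma b_t$. By the chain rule and convexity, each law of Bob's view has divergence at most $8\gamma^2s/(c_0s^*)$ from the law in which these signs are uniform and independent of $(\Pi,U)$. The bound $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and the triangle inequality finish the proof. ∎
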